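\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Characteristic dependence of powers]{Prescribing the Characteristic Dependence of Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

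\begin{abstract}
Let $I$ be a monomial ideal and, for $t\geq 1$, let $P_t$ be the set of primes $p$ for which the Betti numbers of $I^t$ in characteristic $p$ differ from those in characteristic zero. We show that the sequences $(P_t)$ that arise in this way are exactly the eventually constant sequences of finite sets of primes, and that each of them comes from a square-free ideal generated in a single degree. This answers a question of Bolognini, Macchia, Strazzanti and Welker. The same construction shows that, for square-free monomial ideals, the set of exponents $t$ for which $I^t$ has a linear resolution can be any finite or cofinite set.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a graded ideal in a polynomial ring over a field $k$. Kodiyalam proved that each Betti number $\beta_i(I^t)$ agrees with a polynomial in $t$ when $t$ is large \cite{Kod1}. The regularity of $I^t$ is eventually a linear function of $t$, by Cutkosky, Herzog and Trung \cite{CHT} and by Kodiyalam \cite{Kod2}. These theorems say nothing about the small powers, and for each homological invariant one may ask what the small powers are able to do. For depth the answer is due to H\`a, Nguyen, Trung and Trung: every eventually constant sequence of nonnegative integers is the depth function of a monomial ideal \cite{HNTT}. Special classes of ideals can be much more rigid. For example, Wang and Lu have shown that the depth function of an edge ideal never increases \cite{WL}.

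A set of monomials generates an ideal over every field, and the Betti numbers of this ideal may depend on the characteristic. Reisner's example comes from the six-vertex triangulation of the real projective plane \cite{Rei}; see \cite{DK,Kat} for later work on the first power. The dependence of higher powers on the field was studied by Bolognini, Macchia, Strazzanti and Welker \cite{BMSW}. They showed that, for a fixed prime $p$ and a fixed $i$, the values of $\beta_i(I^t)$ in characteristics $0$ and $p$ either agree for all large $t$ or differ for all large $t$. They gave an ideal all of whose powers have characteristic-dependent Betti numbers \cite[Theorem~3.3]{BMSW} and one for which the dependence starts at the second power \cite[Example~4.5]{BMSW}. They also showed that adding a monomial in new variables spreads the dependence to all later powers. In \cite[Section~5]{BMSW} they ask whether every behavior is possible among the first powers.

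A related problem concerns linear resolutions. If a monomial ideal generated in degree two has a linear resolution, then so do all of its powers \cite{HHZ}. In degree three, Terai (see \cite{Con1}) and Sturmfels \cite{Stu} found square-free ideals that have a linear resolution in characteristic zero while their squares do not. For every $r\geq 2$, Conca constructed a monomial ideal, not square-free, whose first power without a linear resolution is the $r$-th \cite{Con2}.

In this article we determine all the possibilities in both problems. For a monomial ideal $I$, let $P(I)$ be the set of primes $p$ such that the Betti numbers of $I$ in characteristic $p$ differ from those in characteristic zero. We prove in Corollary~\ref{primes} that a sequence $P_1,P_2,\ldots$ of sets of primes satisfies
$$P_t=P(I^t)\quad\text{for all } t\geq 1$$
for some monomial ideal $I$ if and only if the sets are finite and the sequence is eventually constant. Moreover, $I$ can be chosen square-free and generated in a single degree. This last assertion is not a formal consequence of the first, since polarization does not commute with taking powers. In Corollary~\ref{linearsets} we show that for such ideals the set of exponents with a linear resolution can be any finite or cofinite set.

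Section~\ref{background} contains the definitions and a formula for the Betti numbers of an ideal assembled from an increasing family of smaller ideals. In Section~\ref{first} we use orientations of a multigraph to construct ideals whose resolutions have prescribed torsion while all of their higher powers have linear resolutions (Theorem~\ref{firstpower}). In Section~\ref{higher} we show how to move the torsion of a square-free ideal to the $r$-th power of another ideal, leaving every other power linear (Theorem~\ref{onepower}). Products of these ideals give Theorem~\ref{main}, which contains both corollaries and also prescribes the orders of the cyclic summands of the torsion. The plan of multiplying building blocks in disjoint sets of variables is the one used for depth in \cite{HNTT}. The combinatorial part of Section~\ref{higher} adapts to square-free ideals two constructions of non-normal very ample polytopes, due to Bruns and Gubeladze \cite{BG} and to Laso\'n and Micha{\l}ek \cite{LM}.

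\section{Background}\label{background}

In order to treat all fields at once, we regard a monomial ideal $I$ as an ideal of $R=\Z[x_1,\ldots,x_n]$, and we write $I_k$ for the corresponding ideal over a field $k$. The zero ideal and the unit ideal are allowed. For $a\in\N^n$ we write $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=a_1+\cdots+a_n$, and we let $\one=(1,\ldots,1)$. Put $H_i(I)=\Tor_i^R(I,\Z)$ and $H(I)=\bigoplus_i H_i(I)$.

The \emph{upper Koszul complex} $K^a(I)$ is the simplicial complex whose faces are the sets $F$ of variables such that $x^a/\prod_{x\in F}x$ is a monomial in $I$. Its augmented chain complex is the part of degree $a$ of the Koszul complex of $I$. Hence
\begin{equation}\label{koszul}
H_i(I)_a\cong\widetilde H_{i-1}(K^a(I);\Z),\qquad
\beta_{i,a}(I_k)=\dim_k\widetilde H_{i-1}(K^a(I);k);
\end{equation}
see \cite[Theorem~1.34]{MS}. The void complex has no homology, and $\{\emptyset\}$ has homology $\Z$ in degree $-1$. If $a_j$ exceeds the exponent of $x_j$ in every minimal generator of $I$, then $K^a(I)$ is void or a cone. In particular, $H(I)$ is a finitely generated abelian group.

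\begin{definition}
Let $I$ be a monomial ideal.
\begin{enumerate}[(a)]
\item We let $T(I)$ be the set of \emph{elementary divisors} of $H(I)$, that is, the set of prime powers $q>1$ for which $\Z/q\Z$ is a direct summand of $H(I)$.
\item We say that $I$ is \emph{$d$-linear} if $H_i(I)_a=0$ whenever $|a|\neq d+i$, and \emph{linear} if it is $d$-linear for some $d$.
\item We say that $I$ is \emph{totally nonlinear} if it is generated in a single degree $d$ and $H_i(I)_a$ has positive rank for some $i$ and $a$ with $|a|\neq d+i$.
\end{enumerate}
\end{definition}

Apart from the value of $d$, these notions are unaffected by adjoining variables to $R$ or by multiplying $I$ by a monomial. The next lemma translates them into statements over fields.

\begin{lemma}\label{fields}
Let $I$ be a monomial ideal and let $k$ be a field.
\begin{enumerate}[\rm (a)]
\item The Betti numbers of $I_k$, whether total, graded or multigraded, differ from those of $I_\Q$ if and only if $\chr k$ is a prime dividing an element of $T(I)$.
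\item If $I$ is linear, then $T(I)=\emptyset$ and $I_k$ has a linear resolution.
\item If $I$ is totally nonlinear, then $I_k$ does not have a linear resolution.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ is $d$-linear, then it is generated in degree $d$, so the faces of $K^a(I)$ have at most $|a|-d$ vertices. The only homology group of $K^a(I)$ that can be nonzero is then a subgroup of a chain group, and so it is free. Everything else follows from \eqref{koszul} and the universal coefficient theorem.
\end{proof}

\begin{lemma}\label{product}
Let $I$ and $J$ be nonzero monomial ideals in disjoint sets of variables, each generated in a single degree. Then $T(IJ)=T(I)\cup T(J)$. If both ideals are linear, then so is $IJ$, and if one of them is totally nonlinear, then so is $IJ$.
\end{lemma}

\begin{proof}
Since $IJ\cong I\otimes_\Z J$, the Koszul complex of $IJ$ is the tensor product of those of $I$ and $J$. By the K\"unneth formula, $H_s(IJ)$ is the direct sum of the groups $H_i(I)\otimes H_j(J)$ with $i+j=s$ and the groups $\Tor_1^\Z(H_i(I),H_j(J))$ with $i+j=s-1$, compatibly with the multigrading. These operations create no new elementary divisors. As $H_0(I)$ and $H_0(J)$ are nonzero free groups, shifted copies of $H(J)$ and $H(I)$ are direct summands of $H(IJ)$. Together with Lemma~\ref{fields}(b), this gives all three assertions.
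\end{proof}

The following restriction on the sequence $T(I^t)$ is a slight refinement of the observation from \cite{BMSW} recalled in the introduction. Its proof uses the argument of \cite{Kod1}.

\begin{lemma}\label{eventually}
For every monomial ideal $I$, the sequence of finite sets $T(I^t)$ is eventually constant.
\end{lemma}

\begin{proof}
There are finitely many simplicial complexes on $n$ vertices, so $\bigcup_t T(I^t)$ is finite by \eqref{koszul}. It is therefore enough to consider one prime power $p^s$. The module $M=\bigoplus_t H(I^t)$ is the Koszul homology of the Rees algebra $\mathcal R$ of $I$ with respect to $x_1,\ldots,x_n$. Hence it is finitely generated over the standard graded $\Z$-algebra $\mathcal R/(x_1,\ldots,x_n)\mathcal R$. Let $M[p]$ be the submodule annihilated by $p$. Then
$$(p^{s-1}M\cap M[p])/(p^sM\cap M[p])$$
is a finitely generated graded module over a standard graded $\Z/p\Z$-algebra. Its dimension in degree $t$ is the number of summands $\Z/p^s\Z$ of $H(I^t)$. This number is eventually a polynomial in $t$, so it is eventually zero or eventually positive.
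\end{proof}

Our constructions use variables that come in pairs.

\begin{notation}\label{star}
Let $x_1,y_1,\ldots,x_m,y_m$ be variables, and let $[0,t]^m$ denote the set of $b\in\N^m$ with $b\leq t\one$, where vectors are compared coordinatewise. For $A\subseteq[0,t]^m$ put
$$L_t(A)=(x^by^{t\one-b}\mid b\in A).$$
For a square-free monomial ideal $J\subseteq\Z[x_1,\ldots,x_m]$, possibly the unit ideal, put
$$J^*=L_1(\{a\in[0,1]^m\mid x^a\in J\}).$$
Up to the names of the variables, $J^*$ is a face ideal in the sense of Herzog and Hibi \cite{HH}.
\end{notation}

\begin{lemma}\label{starproduct}
If $J_1,\ldots,J_t\subseteq\Z[x_1,\ldots,x_m]$ are square-free monomial ideals, then
$$J_1^*\cdots J_t^*=L_t(\{b\in[0,t]^m\mid x^b\in J_1\cdots J_t\}).$$
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. If $x^b\in J_1\cdots J_t$, then $b\geq a_1+\cdots+a_t$ for some $a_i\in[0,1]^m$ with $x^{a_i}\in J_i$. If also $b\leq t\one$, then we can change entries of the $a_i$ from $0$ to $1$ until their sum is $b$.
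\end{proof}

We end the section with the formula on which all later computations rest.

\begin{proposition}\label{family}
Let $(L_b)_{b\in[0,t]^m}$ be monomial ideals in a set of variables $z$ disjoint from the $x_j$ and $y_j$, and suppose that $L_b\subseteq L_{b'}$ whenever $b\leq b'$. Let $L=\sum_b x^by^{t\one-b}L_b$. If $\alpha,\beta\in[0,t]^m$ and $\varepsilon=\alpha+\beta-t\one$ lies in $[0,1]^m$, then
$$H_i(L)_{(\alpha,\beta,c)}\cong H_{i-|\varepsilon|}(L_{t\one-\beta})_c,$$
where $(\alpha,\beta,c)$ is the multidegree of $x^\alpha y^\beta z^c$. In all other multidegrees $H(L)$ vanishes. Consequently:
\begin{enumerate}[\rm (a)]
\item $T(L)=\bigcup_b T(L_b)$;
\item if every $L_b$ is $d$-linear, then $L$ is $(d+tm)$-linear;
\item if every nonzero $L_b$ is generated in degree $d$ and some $L_b$ is totally nonlinear, then $L$ is totally nonlinear.
\end{enumerate}
\end{proposition}

\begin{proof}
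Grouping the terms of $L$ according to $b_1$ gives an increasing family indexed by $[0,t]$. By induction it is thus enough to treat $m=1$. Write $x,y$ for $x_1,y_1$ and $K=K^{(\alpha,\beta,c)}(L)$. We may assume that $0\leq\alpha,\beta\leq t$, since otherwise $K$ is void or a cone. For such exponents and a monomial $w$ in the variables $z$, we have $x^\alpha y^\beta w\in L$ if and only if $\alpha+\beta\geq t$ and $w\in L_\alpha$.

It follows that $K$ is void if $\alpha+\beta<t$, that $K=K^c(L_{t-\beta})$ if $\alpha+\beta=t$, and that $K$ is void or a cone with apex $y$ if $\alpha+\beta\geq t+2$. Finally, let $\alpha+\beta=t+1$, so that $\alpha,\beta\geq 1$. Then $K$ is the union of the cone over $K^c(L_\alpha)$ with apex $y$ and the cone over $K^c(L_{\alpha-1})$ with apex $x$. The two cones meet in $K^c(L_{\alpha-1})=K^c(L_{t-\beta})$, and the Mayer--Vietoris sequence gives the formula.
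\end{proof}

Taking each $L_b$ to be the zero ideal or the unit ideal, we see that $L_t(A)$ is linear whenever $A$ is upward closed in $[0,t]^m$. The next consequence is a variant, for ideals generated in one degree, of the spreading construction of \cite{BMSW}.

\begin{corollary}\label{pyramid}
Let $C$ and $N$ be nonzero monomial ideals, each generated in a single degree, and let $g$ be a minimal monomial generator of $C$. Let $u,v$ be new variables and put $\widehat C=vC+(ug)$. Then for $t\geq 0$
$$T(\widehat C^{\,t}N)=\bigcup_{i=0}^t T(C^iN).$$
If $N,CN,\ldots,C^tN$ are all linear, then so is $\widehat C^{\,t}N$, and if one of them is totally nonlinear, then so is $\widehat C^{\,t}N$.
\end{corollary}

\begin{proof}
We have $\widehat C^{\,t}N=\sum_{i=0}^t v^iu^{t-i}g^{t-i}C^iN$. The ideals $g^{t-i}C^iN$ are all generated in the same degree, and they increase with $i$ because $g\in C$. Now apply Proposition~\ref{family}.
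\end{proof}

\section{The first power}\label{first}

Here we construct ideals for which only the first power depends on the characteristic. We begin with a criterion showing that, for $L_t(A)$ to be linear, $A$ needs to be monotone only on small boxes. By a \emph{box} we mean a product $Q=\prod_j[l_j,r_j]\subseteq[0,t]^m$ of intervals of integers. It is \emph{small} if $r_j-l_j\leq 1$ for all $j$.

\begin{lemma}\label{criterion}
Suppose that $A\subseteq[0,t]^m$ satisfies the following conditions.
\begin{enumerate}[\rm (a)]
\item For every box $Q$ and every $j$, the set $\{b_j\mid b\in A\cap Q\}$ is empty or an interval of integers.
\item For every small box $Q$ and every $j$, the set $A\cap Q$ is closed under raising the $j$-th coordinate within $Q$, or it is closed under lowering that coordinate within $Q$.
\end{enumerate}
Then $L_t(A)$ is linear.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in[0,t]^m$, let $K=K^{(\alpha,\beta)}(L_t(A))$, and put $Q=\prod_j[l_j,r_j]$ with $l_j=t-\beta_j$ and $r_j=\alpha_j$. For a set $F$ of variables, let $Q_F$ be the box obtained from $Q$ by lowering $r_j$ by one when $x_j\in F$ and raising $l_j$ by one when $y_j\in F$. Then $F\in K$ if and only if $A\cap Q_F\neq\emptyset$. In particular, we may assume that $Q$ is not empty.

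Suppose first that $r_j-l_j\geq 2$ for some $j$. For a set $F$ of variables other than $x_j$ and $y_j$, let $K_F=\{S\subseteq\{x_j,y_j\}\mid F\cup S\in K\}$. By (a), the set $\{b_j\mid b\in A\cap Q_F\}$ is empty, or equals $\{l_j\}$ or $\{r_j\}$, or contains a point strictly between $l_j$ and $r_j$. Accordingly $K_F$ is void, a single vertex, or an edge, and in each case it has no reduced homology. Filter the augmented chain complex of $K$ by the number of vertices other than $x_j$ and $y_j$. The quotients are direct sums of shifts of the augmented chain complexes of the $K_F$, so $K$ has no reduced homology.

Suppose now that $Q$ is small. Interchanging $x_j$ and $y_j$ reverses the $j$-th coordinate, so by (b) we may assume that $A\cap Q$ is upward closed in $Q$. Let $A'$ be the upward closure of $A\cap Q$ in $[0,t]^m$. Then $A'\cap Q=A\cap Q$, and hence $K=K^{(\alpha,\beta)}(L_t(A'))$. Since $L_t(A')$ is $tm$-linear, $\widetilde H_{i-1}(K;\Z)=0$ unless $|\alpha|+|\beta|=tm+i$.
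\end{proof}

\begin{notation}\label{orient}
Let $G$ be a simple graph with nonempty vertex set $V$ and no isolated vertices, and let $\Delta$ be its complex of independent sets. Replace every edge of $G$ by three parallel copies, and let $E$ be the resulting set of edges. For each $e\in E$ with endpoints $u$ and $v$ take two variables $x_{e,u}$ and $x_{e,v}$. A \emph{$t$-distribution} is a vector $a=(a_{e,v})$ of nonnegative integers such that $a_{e,u}+a_{e,v}=t$ for each such $e$. It is \emph{good} if
\begin{equation}\label{good}
\sum_{e\ni v}a_{e,v}\geq t\quad\text{for all } v\in V.
\end{equation}
Let $O_G$ be the ideal generated by the monomials $x^a$, where $a$ is a good $1$-distribution. It is square-free and generated in degree $|E|$. Its generators correspond to the orientations of $E$ in which every vertex is the head of some edge.
\end{notation}

\begin{lemma}\label{orientlemma}
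With the notation above, the following hold.
\begin{enumerate}[\rm (a)]
\item The ideal $O_G^t$ is generated by the monomials $x^a$, where $a$ is a good $t$-distribution.
\item The product of a set $W$ of variables lies in $O_G$ if and only if $W$ contains a variable with first index $e$ for every $e\in E$ and a variable with second index $v$ for every $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A sum of $t$ good $1$-distributions is a good $t$-distribution. Conversely, let $a$ be a good $t$-distribution. Form the bipartite multigraph on $E\sqcup V$ in which $e$ and $v$ are joined $a_{e,v}$ times, and select exactly $t$ of its edges at each $v\in V$. The selected edges form a bipartite multigraph of maximum degree $t$, so by K\"onig's edge coloring theorem they have a proper coloring with $t$ colors. Every $e\in E$ has degree exactly $t$ in the whole multigraph, so we may color the remaining edges in such a way that each color appears exactly once at $e$. Each color class is then a good $1$-distribution.

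(b) The condition is clearly necessary. Assume that it holds, and consider the three copies of an edge $uv$ of $G$. Each copy has a variable in $W$. If both $u$ and $v$ occur as second indices of these variables of $W$, then they occur on two different copies. We can therefore choose one variable of $W$ from each copy without losing a second index. Doing so for every edge of $G$ gives a generator of $O_G$.
\end{proof}

\begin{theorem}\label{firstpower}
Let $G$ and $\Delta$ be as in Notation~\ref{orient}. Then $O_G^t$ is linear for every $t\geq 2$. The ideal $O_G$ is totally nonlinear, and $T(O_G)$ is the set of elementary divisors of the integral homology groups of the induced subcomplexes of $\Delta$.
\end{theorem}

\begin{proof}
Let $t\geq 2$. A $t$-distribution is determined by one of its two entries on each edge, so the $t$-distributions can be identified with $[0,t]^E$. By Lemma~\ref{orientlemma}(a) we have $O_G^t=L_t(A)$, where $A$ is the set of good $t$-distributions. We check the conditions of Lemma~\ref{criterion}.

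Let $Q$ be a box, and let $j$ be an integer lying between two values taken by $a_{e,v}$ on $A\cap Q$. By convexity there is a real vector $a$ with $a_{e,v}=j$ that satisfies the equations of a $t$-distribution, the inequalities \eqref{good}, and the bounds defining $Q$. Apart from bounds on single coordinates, the matrix of this system is the incidence matrix of a bipartite graph on $E\sqcup V$. It is totally unimodular, so the system has an integer solution \cite[Chapter~19]{Sch}. This proves condition (a).

Now let $Q$ be a small box, and let $l_{e,v}$ be the least value of $a_{e,v}$ on $Q$. If $e$ has endpoints $u$ and $v$, then $l_{e,u}+l_{e,v}\geq t-1$. Call a vertex $v$ \emph{active} if $\sum_{e\ni v}l_{e,v}\leq t-1$. At every other vertex \eqref{good} holds throughout $Q$. Two active vertices cannot be adjacent, for the three edges between them would give $3(t-1)\leq 2(t-1)$. Thus each $e\in E$ has an endpoint that is not active, and $A\cap Q$ is closed under moving a unit of $e$ away from that endpoint within $Q$. This proves condition (b), and so $O_G^t$ is linear.

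We turn to $t=1$. Only square-free multidegrees need to be considered. Let $W$ be a set of variables whose product lies in $O_G$, and let $K$ be the corresponding upper Koszul complex. Let $E'$ be the set of edges having both of their variables in $W$. Let $\Sigma$ be the complex of sets of variables that contain at most one variable of each edge in $E'$ and no other variables. It is the boundary of a cross-polytope, and so a sphere of dimension $|E'|-1$. Let $V'$ be the set of vertices $v$ such that $W$ contains no $x_{e,v}$ with $e\notin E'$. For $v\in V'$ the set $F_v=\{x_{e,v}\mid e\in E',\ v\in e\}$ is a nonempty face of $\Sigma$, and Lemma~\ref{orientlemma}(b) gives
$$K=\{F\in\Sigma\mid F_v\not\subseteq F\text{ for all } v\in V'\}.$$

If $V'=\emptyset$, then $K=\Sigma$ has free homology. Otherwise the complement of $K$ in $\Sigma$ is the union of the open stars of the faces $F_v$. An edge with both endpoints in $V'$ belongs to $E'$, since it has a variable in $W$. Hence, for $S\subseteq V'$, the set $\bigcup_{v\in S}F_v$ is a face of $\Sigma$ exactly when $S$ is independent in $G$. For nonempty $S$, the intersection of the corresponding open stars is the open star of this face in that case, and it is empty otherwise. Open stars are contractible, so by the nerve theorem the complement of $K$ is homotopy equivalent to the induced subcomplex $\Delta_{V'}$. Alexander duality now yields
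\begin{equation}\label{duality}
\widetilde H_i(K;\Z)\cong\widetilde H^{|E'|-2-i}(\Delta_{V'};\Z).
\end{equation}

Every nonempty $S\subseteq V$ occurs as $V'$. To see this, put into $W$ both variables of each edge inside $S$, and the variable at the outer endpoint of each edge leaving $S$. For each edge $uv$ of $G$ disjoint from $S$, put into $W$ one variable from each of its three copies, using both $u$ and $v$. Since $G$ has no isolated vertices, we obtain $V'=S$, and the product of $W$ lies in $O_G$ provided that $G$ restricted to $S$ has no isolated vertex. If it has one, then $\Delta_S$ is a cone and can be ignored. Homology and cohomology have the same elementary divisors, so \eqref{duality} gives the description of $T(O_G)$.

Finally, let $S$ be an edge of $G$ and choose $W$ as above. Then $|E'|=3$, $|W|=|E|+3$, and $\Delta_S$ consists of two points. By \eqref{duality}, $H_2(O_G)$ has a summand $\Z$ in total degree $|E|+3$. Therefore $O_G$ is totally nonlinear.
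\end{proof}

\begin{corollary}\label{Jq}
Let $q$ be a prime power or $q=1$. There is a totally nonlinear square-free monomial ideal $J_q$, generated in a single degree at least three, such that $T(J_q)=\{q\}\setminus\{1\}$ and $J_q^t$ is linear for all $t\geq 2$.
\end{corollary}

\begin{proof}
For $q=1$ let $J_q=O_G$, where $G$ is a single edge. For $q>1$, attach a disc to a circle by the $q$-fold covering map. Triangulate the resulting space so that the circle is a subcomplex, and let $\Delta$ be the barycentric subdivision. Then $\Delta$ is the complex of independent sets of a graph $G$. Its only nonzero reduced homology group is $\widetilde H_1(\Delta;\Z)=\Z/q\Z$. In particular $\Delta$ is not a cone, so $G$ has no isolated vertices.

Orient the triangles of $\Delta$ by an orientation of the disc. A $2$-cycle over any field has the same coefficient on all triangles. A proper induced subcomplex omits a triangle, so it has no nonzero $2$-cycle over any field. By the universal coefficient theorem its integral homology is free. Now apply Theorem~\ref{firstpower} and take $J_q=O_G$.
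\end{proof}

\section{Betti Numbers of Higher Powers}\label{higher}

Our next goal is an ideal whose $r$-th power is the only one that is not linear. The method is to hide the torsion in a sum of two ideals, each of which has linear powers, and to arrange that this sum occurs among the ideals $L_b$ of Proposition~\ref{family} at the exponent $r$ and at no other. The second task is combinatorial, and we isolate it in a definition.

\begin{definition}\label{switch}
Let $U$ be a square-free monomial ideal, and let $\sigma,\tau$ be square-free monomials with $\sigma\tau\in U^2$. For a monomial $w$ and $t\geq 1$ put
$$N_t(w)=\{(i,j)\in\N^2\mid i+j\leq t,\ w\in\sigma^i\tau^jU^{t-i-j}\}.$$
We call $(U,\sigma,\tau)$ a \emph{switch at $r$} if the following hold.
\begin{enumerate}[(a)]
\item Whenever $N_t(w)$ has more than one minimal element, $t=r$ and the minimal elements are $(1,0)$ and $(0,1)$.
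\item For some $w$, the set $N_r(w)$ has more than one minimal element.
\end{enumerate}
\end{definition}

Since $\sigma\tau\in U^2$, every minimal element of $N_t(w)$ has a zero coordinate. So if there is more than one, then there are exactly two, and they have the form $(e,0)$ and $(0,f)$ with $e,f\geq 1$.

For $r=2$ we use the ten triangles of the six-vertex projective plane, whose polytope was considered in \cite{BG}.

\begin{lemma}\label{switchtwo}
There is a switch at $2$.
\end{lemma}

\begin{proof}
Let $U\subseteq\Z[x_1,\ldots,x_6]$ be generated by the monomials $x_ix_jx_l$, where $ijl$ is one of
$$124,\ 126,\ 134,\ 135,\ 156,\ 235,\ 236,\ 245,\ 346,\ 456.$$
Let $\sigma=x_1x_2x_3$ and $\tau=x_1x_4x_5$. Of any two complementary triples, exactly one is on the list. For each index $i$, the pairs that complete $i$ to a triple on the list form a pentagon on the other five indices. We deduce three facts about square-free cubic monomials $u$ and $u'$.
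\begin{enumerate}[(i)]
\item If $x_i$ does not divide $u$, then $x_iu\in U$. Indeed, any three vertices of a pentagon contain an edge.
\item If $u$ and $u'$ have exactly one common variable, then $uu'\in U^2$. Indeed, any four vertices of a pentagon are covered by two disjoint edges.
\item We have $x_1\cdots x_6\,u\in U^3$. Indeed, a pentagon has no triangle, so there is a square-free cubic $u'\notin U$ having exactly one variable in common with $u$. The cubic complementary to $u'$ lies in $U$, and (ii) applies.
\end{enumerate}
By (ii), $\sigma\tau\in U^2$. The monomial $x_1\cdots x_6$ lies in $\sigma U$ and in $\tau U$ but not in $U^2$, which gives condition (b) of Definition~\ref{switch}.

Suppose that $N_t(w)$ has the minimal elements $(e,0)$ and $(0,f)$ with $e,f\geq 1$. Write $w=\sigma u_2\cdots u_tw'$, where $e-1$ of the $u_i$ are equal to $\sigma$ and the others are generators of $U$. Since $e$ is minimal, (i) shows that $w'$ involves none of $x_4,x_5,x_6$, and (ii) shows that no $u_i$ has exactly one variable in common with $\sigma$. If some $u_i$ equals $x_4x_5x_6$, then $t=2$ by (iii). In that case $x_1\cdots x_6$ divides $w$, so $e=f=1$, as required.

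Otherwise each $u_i$ involves at most one of $x_4,x_5,x_6$, and $w$ has degree at most $t-1$ in these variables. By the same argument for $\tau$, we may assume that $w$ has degree at most $t-1$ in $x_2,x_3,x_6$. Then $w$ has degree at most $2t-2$ in $x_2,\ldots,x_6$. This is impossible, since $w$ is divisible by a product of $t$ square-free cubics.
\end{proof}

For larger $r$ we follow Laso\'n and Micha{\l}ek \cite{LM} in placing short intervals over the edges of an even cycle. Let $\ell\geq 2$, and label the edges of a cycle of length $2\ell$ alternately \emph{low} and \emph{high}. Given a nonnegative integer capacity at each vertex, a \emph{packing} is a multiset of edges whose degree at each vertex is at most the capacity. Let $\eta(M)$ denote the number of high edges of a packing $M$, counted with multiplicity.

\begin{lemma}\label{exchange}
Let $M$ and $M'$ be packings with $|M|=|M'|$ and $\eta(M)<\eta(M')$. Then there is a packing $M''$ with $|M''|=|M|$ and $1\leq\eta(M'')-\eta(M)\leq\ell$.
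\end{lemma}

\begin{proof}
If $M$ contains every low edge, replace one copy of each low edge by one copy of each high edge. Assume from now on that $M$ misses a low edge. After removing the common part of $M$ and $M'$ and reducing the capacities accordingly, we may also assume that no edge of the cycle occurs in both.

Replace each vertex by as many copies as its capacity, and lift $M$ and $M'$ to matchings on these copies. The components of the union of the two matchings are alternating paths and cycles. Consecutive edges of a component lie over distinct adjacent edges of the original cycle. Hence each component travels around that cycle in one direction, and its edges are alternately low and high. Call a component \emph{positive} if its edges from $M$ are low and its edges from $M'$ are high. In every other component the roles are reversed. Since $M$ misses a low edge, a positive component is a path with at most $\ell-1$ low edges.

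Suppose that a positive component ends in a high edge. Add this edge to $M$ and delete the next edge of the component. If there is no next edge, delete any low edge of $M$; there is one because $\eta(M)<\eta(M')\leq|M|$. This gives a packing of the same size with one more high edge.

Otherwise every positive component has one more edge from $M$ than from $M'$. Since $|M|=|M'|$, we can pair the components having a surplus edge from $M$ with those having a surplus edge from $M'$. Regard each pair, and each remaining component, as a group. Replacing the edges of $M$ in one group by the edges of $M'$ in that group gives a packing of size $|M|$. A group contains at most one positive component, so this replacement raises $\eta$ by less than $\ell$. The changes in $\eta$ for all the groups add up to $\eta(M')-\eta(M)>0$, so one of them is positive.
\end{proof}

\begin{lemma}\label{switchr}
There is a switch at $r$ for every $r\geq 3$.
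\end{lemma}

\begin{proof}
Let $\ell=r-1$. Take variables $c_1,\ldots,c_{2\ell}$ for the vertices of the cycle above, and identify each edge with the product of its endpoints. Take further variables $c_0$ and $x_j,x_j'$ for $1\leq j\leq 2\ell$. For $Y\subseteq\{1,\ldots,2\ell\}$ put $\mu_Y=\prod_{j\in Y}x_j\prod_{j\notin Y}x_j'$. Let $U$ be generated by the monomials of the following three types:
$$
\begin{array}{lll}
\text{low:}&\lambda\mu_Y,&\lambda\text{ a low edge and }|Y|\in\{0,1\};\\
\text{high:}&\lambda\mu_Y,&\lambda\text{ a high edge and }|Y|\in\{3,4\};\\
\text{central:}&c_0\mu_Y,&1\leq|Y|\leq 2\ell-1.
\end{array}
$$
Let $\sigma=c_0\mu_{\{1,\ldots,2\ell\}}$ and $\tau=c_0\mu_\emptyset$. For any of these monomials we call the elements of $Y$ its \emph{marks} and $|Y|$ its \emph{weight}. A product of such monomials does not change when its marks are redistributed among the factors, as long as no factor receives the same mark twice. For example, moving one mark from $\sigma$ to $\tau$ shows that $\sigma\tau\in U^2$. We will also use the following observation.
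\begin{quote}
$(*)$ A multiset of $3\ell$ marks, in which no mark occurs more than $\ell$ times, can be split into $\ell$ sets of three distinct marks.
\end{quote}
To see this, list the marks in weakly increasing order and deal them out cyclically.

Let $\lambda_1,\ldots,\lambda_\ell$ be the low edges and let $w_0=\sigma\prod_{i=1}^\ell\lambda_i\mu_{\{i\}}$. Then $w_0\in\sigma U^\ell$. The product of the low edges equals the product of the high edges, so $w_0\in\tau U^\ell$ by $(*)$. Suppose that a product of $\ell+1$ generators of $U$ divides $w_0$. It has the same degree as $w_0$ in each pair $x_j,x_j'$, so its total weight is $3\ell$. Also, it has exactly one central factor, and its edges form a perfect matching of the cycle. These edges are all low or all high. The total weight is at most $3\ell-1$ in the first case and at least $3\ell+1$ in the second. Hence $w_0\notin U^{\ell+1}$, and condition (b) of Definition~\ref{switch} holds.

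To prove condition (a), suppose that $N_t(w)$ has the minimal elements $(e,0)$ and $(0,f)$ with $e,f\geq 1$. Choose a list $\F$ of $t$ factors whose product divides $w$, consisting of $e$ copies of $\sigma$ and $t-e$ generators of $U$. Choose $\F'$ in the same way with $f$ copies of $\tau$. Write $\wt\F$ and $\wt\F'$ for their total weights.

\smallskip
\emph{Step 1: the weights are extreme.} For every choice of $\F$, each generator of $U$ in $\F$ has the largest weight allowed for its type. Otherwise we could move a mark to it from a copy of $\sigma$, which would lower $e$. In the same way, each generator of $U$ in $\F'$ has the smallest weight allowed for its type. Moreover, no $x_j$ divides $w/\prod\F'$, since otherwise we could give the mark $j$ to a copy of $\tau$. Thus $\wt\F'$ is the degree of $w$ in $x_1,\ldots,x_{2\ell}$, and so
\begin{equation}\label{weights}
\wt\F\leq\wt\F'.
\end{equation}
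It follows that $\F$ has a low factor, for otherwise $\wt\F>3t\geq\wt\F'$. Likewise $\F'$ has a high factor, for otherwise $\wt\F'<t\leq\wt\F$.

\smallskip
\emph{Step 2: comparing the edges.} Let $\rho$ and $\rho'$ be the numbers of factors divisible by $c_0$ in $\F$ and in $\F'$. If $\rho<\rho'$, we can replace the edge of a low factor of $\F$ by $c_0$. This creates a central factor of weight $1<2\ell-1$, contrary to Step 1. If $\rho'<\rho$, we can replace the edge of a high factor of $\F'$ by $c_0$. This creates a central factor of weight $3>1$, again contrary to Step 1. Hence $\rho=\rho'$.

Let $M$ and $M'$ be the multisets of edges occurring in $\F$ and $\F'$. They are packings of size $t-\rho$, where the capacity of $c_i$ is its exponent in $w$. By Step 1,
$$\wt\F=(t-\rho)+3\eta(M)+(2\ell-1)\rho+e,\qquad \wt\F'=3\eta(M')+\rho-f.$$
So \eqref{weights} gives $\eta(M)<\eta(M')$.

\smallskip
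\emph{Step 3: $t\geq\ell+1$.} Suppose that $M''$ is a packing of size $|M|$ with $\eta(M'')=\eta(M)+d$, where $1\leq d\leq\ell-1$. Replace the edges in $\F$ by those of $M''$ in such a way that $d$ of the low factors receive high edges and all other factors keep their type. Each of these $d$ factors has one mark and needs two more. We move these marks from a single copy of $\sigma$, treating one factor at a time. This is possible because that copy still has at least four marks whenever a new factor is treated. At the end it has become a central generator of weight $2\ell-2d$, which contradicts the minimality of $e$.

Thus no such $M''$ exists. In particular $\eta(M')\geq\eta(M)+\ell$, and Lemma~\ref{exchange} provides a packing $M''$ of size $|M|$ with $\eta(M'')=\eta(M)+\ell$. Hence $\F$ has at least $\ell$ low factors, and $t\geq\ell+\rho$. If $t=\ell+1$, then $\rho=1$ and so $e=f=1$, as required.

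\smallskip
\emph{Step 4: $t\leq\ell+1$.} Suppose that $t>\ell+1$. In $\F$ select one copy of $\sigma$ and $\ell$ low factors, and let $j_1,\ldots,j_\ell$ be the marks of these low factors. Call $j$ \emph{available} if it is a mark of an unselected factor or if $x_j$ divides $w/\prod\F$. There is an unselected factor, and it has positive weight, so some mark is available.

We claim that an available $j$ can be chosen so that $j_1,\ldots,j_\ell,j$ are not all equal. If not, then $j_1=\cdots=j_\ell$ and this is the only available mark. In that case $w$ has degree exactly $2\ell-1$ in the variables $x_i$ with $i\neq j_1$. But $\F'$ has at least $\ell$ high factors, and each contributes at least two to this degree. This proves the claim.

Collect the marks of the selected factors together with one more copy of $j$. If $j$ is a mark of an unselected factor, take the extra copy from that factor, which by Step 1 is afterwards a generator of $U$. Otherwise the extra copy is supplied by the variable $x_j$ dividing $w/\prod\F$. We now hold $3\ell+1$ marks. By the claim none of them occurs more than $\ell+1$ times, and since $\ell\geq 2$ at most one occurs $\ell+1$ times. Give one copy of a most frequent mark to the selected copy of $\sigma$, turning it into a central generator of weight one. By $(*)$ the remaining marks can be distributed so that each of the $\ell$ selected low factors has three. Finally, replace the edges by those of $M''$, giving high edges to these $\ell$ factors and keeping the types of all others. The product of the new list divides $w$, and the list consists of generators of $U$ and fewer than $e$ copies of $\sigma$. This contradiction completes the proof.
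\end{proof}

We next describe the two ideals whose sum carries the torsion.

\begin{lemma}\label{pair}
Let $J\subseteq\Z[x_1,\ldots,x_n]$ be a nonzero square-free monomial ideal generated in degrees at least two. In the ring $S=\Z[x_1,y_1,\ldots,x_n,y_n]$ let $B=J^*$, $C=(1)^*$ and $g=y_1\cdots y_n$.
\begin{enumerate}[\rm (a)]
\item The ideal $C^iB^e$ is linear for all $i,e\geq 0$.
\item The ideal $B+(g)$ is totally nonlinear, and $T(B+(g))=T(J)$.
\item The ideal $C^i(B+(g))$ is linear for all $i\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{starproduct}, $C^iB^e=L_{i+e}(A)$ for an upward closed set $A$.

(b) We have $(B:g)=JS$, so there is a multigraded exact sequence
$$0\rightarrow B\rightarrow B+(g)\rightarrow (S/JS)(-\deg g)\rightarrow 0.$$
The groups $\Tor^S_i(-,\Z)$ of the last term are concentrated in the multidegrees $(\alpha,\beta)$ with $\beta=\one$. Since $1\notin J$, Proposition~\ref{family} shows that $H(B)$ vanishes in these multidegrees. Therefore, for $i\geq 1$,
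$$H_i(B+(g))\cong H_i(B)\oplus H_{i-1}(J)(-\deg g).$$
As $B$ is linear, $T(B+(g))=T(J)$. A minimal generator of $J$ gives a summand $\Z$ of $H_1(B+(g))$ in total degree at least $n+2$, while $B+(g)$ is generated in degree $n$.

(c) By Lemma~\ref{starproduct}, $C^i(B+(g))=L_{i+1}(A_1\cup A_2)$, where
$$A_1=\{b\in[0,i+1]^n\mid x^b\in J\},\qquad A_2=[0,i]^n.$$
The set $A_1$ is upward closed, and membership in it depends only on the support of $b$. Let $Q$ be a box with $j$-th side $[l_j,r_j]$. If $A_1\cap Q$ is not empty, then its projection to this side contains every point except possibly $l_j$, and hence so does the projection of $(A_1\cup A_2)\cap Q$. If $A_1\cap Q$ is empty, then $(A_1\cup A_2)\cap Q$ is empty or a box. Thus condition (a) of Lemma~\ref{criterion} holds. Since $i\geq 1$, raising a coordinate from $0$ to $1$ preserves both $A_1$ and $A_2$. Lowering a coordinate to a positive value also preserves both. Hence condition (b) holds as well.
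\end{proof}

All the ingredients needed to isolate one power are now in place.

\begin{theorem}\label{onepower}
Let $J$ be a nonzero square-free monomial ideal generated in degrees at least two, and let $r\geq 2$. There is a square-free monomial ideal $I$, generated in a single degree, such that $I^t$ is linear for all $t\neq r$, the ideal $I^r$ is totally nonlinear, and $T(I^r)=T(J)$.
\end{theorem}

\begin{proof}
Let $B$, $C$ and $g$ be as in Lemma~\ref{pair}, and let $\widehat C=vC+(ug)$ as in Corollary~\ref{pyramid}. By Lemmas~\ref{switchtwo} and~\ref{switchr} there is a switch $(U,\sigma,\tau)$ at $r$. We write it in new variables $z_1,\ldots,z_m$, and we form $U^*$, $(\sigma)^*$ and $(\tau)^*$ using new partner variables $z_1',\ldots,z_m'$. Define
$$I=U^*\cdot\widehat C+(\sigma)^*\cdot vB+(\tau)^*\cdot vg.$$
This ideal is square-free and generated in degree $m+n+1$. Fix $t\geq 1$, and for $i+j\leq t$ put $D_{i,j}=\widehat C^{\,t-i-j}(vB)^i(vg)^j$. Expanding $I^t$ and using Lemma~\ref{starproduct}, we obtain
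$$I^t=\sum_{b\in[0,t]^m}z^b(z')^{t\one-b}L_b,\qquad\text{where}\quad L_b=\sum_{(i,j)\in N_t(z^b)}D_{i,j}.$$
The ideals $L_b$ increase with $b$, and those that are nonzero are generated in degree $t(n+1)$.

Both $vB$ and $(vg)$ are contained in $\widehat C$. Hence $D_{i,j}\subseteq D_{i',j'}$ whenever $(i',j')\leq(i,j)$, and only the minimal elements of $N_t(z^b)$ are needed in the sum defining $L_b$. If there is exactly one, then $L_b$ is a monomial multiple of $\widehat C^{\,s}B^e$ for some $s,e\geq 0$. This ideal is linear by Lemma~\ref{pair}(a) and Corollary~\ref{pyramid}. If there is more than one, then $t=r$ and
$$L_b=D_{1,0}+D_{0,1}=v\,\widehat C^{\,r-1}(B+(g)).$$
By Lemma~\ref{pair}(b),(c) and Corollary~\ref{pyramid}, this ideal is totally nonlinear and satisfies $T(L_b)=T(J)$. For $t=r$ the second case does occur. Indeed, $U$, $\sigma$ and $\tau$ are square-free, so $N_r(w)$ is unchanged when the exponents of $w$ that exceed $r$ are replaced by $r$. The theorem now follows from Proposition~\ref{family}.
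\end{proof}

\begin{example}
Let $J$ be the ideal $U$ from the proof of Lemma~\ref{switchtwo}. The complex $K^{\one}(J)$ is a six-vertex projective plane, and the upper Koszul complexes in the other square-free degrees are void or are links of its nonempty faces. Hence $T(J)=\{2\}$. For $r=2$, Theorem~\ref{onepower} gives a square-free ideal generated in degree $13$ in $26$ variables. The Betti numbers of its square change in characteristic two, and every other power has a linear resolution over every field. For $r\geq 3$ the switch has $6r-5$ variables, and we obtain an ideal in $12r+4$ variables with the same behavior at the exponent $r$.
\end{example}

Multiplying the ideals constructed so far gives our main result.

\begin{theorem}\label{main}
Let $X$ be a finite or cofinite set of positive integers. Let $T_1,T_2,\ldots$ be an eventually constant sequence of finite sets of prime powers greater than one, with $T_t=\emptyset$ for $t\notin X$. Then there is a square-free monomial ideal $I$, generated in a single degree, such that for all $t\geq 1$:
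\begin{enumerate}[\rm (a)]
\item $T(I^t)=T_t$;
\item if $t\notin X$, then $I^t$ has a linear resolution over every field;
\item if $t\in X$, then $I^t$ has a linear resolution over no field.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ is empty, let $I$ be generated by one variable. Assume that $X$ is not empty. Let $q$ be a prime power or $1$. Put $I_{q,1}=J_q$, the ideal of Corollary~\ref{Jq}. For $r\geq 2$ let $I_{q,r}$ be the ideal obtained from $J_q$ by Theorem~\ref{onepower}. For every $r\geq 1$, the power $I_{q,r}^t$ is linear when $t\neq r$, while $I_{q,r}^r$ is totally nonlinear and $T(I_{q,r}^r)=\{q\}\setminus\{1\}$.

Next apply Corollary~\ref{pyramid} with $C=I_{q,r}$ and $N=(1)$. The resulting ideal $\widehat I_{q,r}$ is square-free and generated in a single degree. Its $t$-th power is linear for $t<r$. For $t\geq r$ it is totally nonlinear, and $T(\widehat I_{q,r}^{\,t})=\{q\}\setminus\{1\}$.

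Choose $s$ such that neither $T_t$ nor the membership of $t$ in $X$ changes for $t\geq s$. Take the ideals $I_{q,r}$ with $r\in X$, $r<s$ and $q\in T_r\cup\{1\}$. If $s\in X$, take also the ideals $\widehat I_{q,s}$ with $q\in T_s\cup\{1\}$. Write these finitely many ideals in pairwise disjoint sets of variables, and let $I$ be their product. Then $I^t$ is the product of their $t$-th powers, and the result follows from Lemmas~\ref{product} and~\ref{fields}.
\end{proof}

The question of Bolognini, Macchia, Strazzanti and Welker now has a complete answer.

\begin{corollary}\label{primes}
For a sequence $P_1,P_2,\ldots$ of sets of primes, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item The sets $P_t$ are finite and the sequence is eventually constant.
\item There is a monomial ideal $I$ with $P(I^t)=P_t$ for all $t\geq 1$.
\item There is a square-free monomial ideal $I$, generated in a single degree, with $P(I^t)=P_t$ for all $t\geq 1$.
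\end{enumerate}
In particular, the set of exponents $t$ for which the Betti numbers of $I^t$ depend on the field can be any finite or cofinite set, and no other set.
\end{corollary}

\begin{proof}
By Lemma~\ref{fields}(a), $P(I^t)$ is the set of primes dividing an element of $T(I^t)$. So (b) implies (a) by Lemma~\ref{eventually}. Theorem~\ref{main} with $T_t=P_t$ and $X=\{t\mid P_t\neq\emptyset\}$ shows that (a) implies (c), and (c) clearly implies (b).
\end{proof}

As a second application, we determine how far the examples of Terai, Sturmfels and Conca can be extended.

\begin{corollary}\label{linearsets}
Let $k$ be a field and let $Y$ be a set of positive integers. There is a square-free monomial ideal $I$, generated in a single degree, such that $I_k^t$ has a linear resolution exactly for $t\in Y$ if and only if $Y$ is finite or cofinite. In that case one ideal $I$ serves for all fields.
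\end{corollary}

\begin{proof}
If $I\neq 0$ is generated in degree $d$, then $\reg I_k^t-dt$ is eventually constant \cite{CHT,Kod2}, and it vanishes exactly when $I_k^t$ has a linear resolution. So the condition on $Y$ is necessary. For the converse, apply Theorem~\ref{main} with $X$ the complement of $Y$ and with every $T_t$ empty.
\end{proof}

In Theorem~\ref{main}, a power whose Betti numbers depend on the field has a linear resolution over no field. Reisner's ideal behaves differently: it has a linear resolution exactly when the characteristic is not two. Our construction does not decide whether this kind of dependence can also be prescribed.

\begin{question}
Let $P_1,P_2,\ldots$ be an eventually constant sequence of finite sets of primes. Is there a square-free monomial ideal $I$ such that, for every $t\geq 1$ and every field $k$, the ideal $I_k^t$ has a linear resolution if and only if $\chr k\notin P_t$?
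\end{question}

\end{document}
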